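\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\KKoh}{{\sf KKoh}}
\newcommand{\GKKoh}{{\sf GKKoh}}
\newcommand{\Scout}{{\sf Scout}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\dl}{\overline{\pi}}
\newcommand{\at}{\widehat{\pi}}
\newcommand{\gh}[1]{\underline{#1}}

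\title{A $K$-Kohnert rule for all Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $K$-theoretic Kohnert rules proposed by Ross--Yong and by Robichaux fail in general, and St.~Dizier proved them for 1432-avoiding permutations. We give a $K$-Kohnert rule that computes the Grothendieck polynomial of every permutation. In our rule, a box stays in place and sends a ghost ahead of it. The same moves compute Lascoux polynomials, and they match the earlier rules bijectively in the 1432-avoiding case. We also disprove both inclusions in St.~Dizier's conjecture that Robichaux's rule gives the support of a Grothendieck polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kohnert's rule \cite{Kohnert} produces the monomials of a Schubert polynomial by moving the boxes of a Rothe diagram upward, one at a time. It was proved by Winkel \cite{Winkel}, and later by Assaf \cite{Assaf}. Armon, Assaf, Bowling, and Ehrhard \cite{AABE} extended it to the flagged Schur modules of northwest diagrams.

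Grothendieck polynomials \cite{LS} are the $K$-theoretic analogues of Schubert polynomials, and two extensions of Kohnert's rule have been proposed for them. Ross and Yong \cite{RY} let a moving box leave behind an immobile ghost. Their rule is correct for Lascoux polynomials by work of Pan and Yu \cite{PY}, but Robichaux \cite{Robichaux} showed that it fails for Grothendieck polynomials in $S_8$. She proposed letting the ghosts move as well, and established both rules in the 321-avoiding case. St.~Dizier \cite{StDizier} then showed that the revised rule fails in $S_9$, extended the positive result to the 1432-avoiding case, and conjectured that the revised rule always gives the correct support. As far as we know, this is the largest class of permutations for which a $K$-Kohnert rule has been proved.

Our main result is a $K$-Kohnert rule with no restriction on the permutation (Theorem~\ref{thm:main}). Take the rightmost occupant of a row, whether it is a box or a ghost, and look up its column past any adjacent boxes. If the next cell is empty, the occupant may either jump to that cell, or stay where it is and send a new ghost there as a scout. Writing $\Scout(w)$ for the set of diagrams reachable from the Rothe diagram of $w$, we prove that
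\[
\Gr_w=\sum_{E\in\Scout(w)}(-1)^{|\wt(E)|-\ell(w)}x^{\wt(E)}\qquad\text{for all }w\in S_n.
\]
This is a case of a formula for all northwest diagrams (Theorem~\ref{thm:northwest}), which also covers Lascoux polynomials. When $w$ avoids 1432, a relabeling of boxes and ghosts identifies our diagrams with those of Ross--Yong and Robichaux (Proposition~\ref{prop:flip}). The proof does not assume Kohnert's rule, which is the lowest degree part of the statement.

We also settle St.~Dizier's support conjecture in the negative. Robichaux's rule can produce a monomial that does not occur in $\Gr_w$ (Proposition~\ref{prop:extra}), and it can miss one that does (Proposition~\ref{prop:missing}).

Several ingredients come from earlier work. Mobile ghosts are Robichaux's idea. Our ghosts sit above their boxes, like the extra entries of the reverse set-valued tableaux of \cite{BSW,SY} when these are drawn as in \cite{PY}. We encode diagrams by words in operators, following the orthodontia formulas of Magyar \cite{Magyar} and M\'esz\'aros--Setiabrata--St.~Dizier \cite{MSS}. We expand these words using set-valued analogues of the Pittie--Ram formula \cite{PR} and of the Bruhat chains of standard monomial theory \cite{LLM}.

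\subsection*{Outline} Section~\ref{sec:back} fixes notation. Section~\ref{sec:rules} states the old and new rules and gives the counterexamples to the support conjecture. In Section~\ref{sec:chains}, we expand an arbitrary operator word as a sum over diagrams that admit a certain chain of permutations. In Section~\ref{sec:northwest}, we show that our moves generate exactly these diagrams, which proves the rule. Section~\ref{sec:1432} compares the rules in the 1432-avoiding case. Appendix~\ref{sec:appendix} lists the move sequences used in Section~\ref{sec:rules}.

\section{Background}
\label{sec:back}

\subsection{Permutations and Bruhat Order}

Let $[n]=\{1,\ldots,n\}$, and let $(s,t]=\{s+1,\ldots,t\}$. Write $e$ for the identity of $S_n$, $w_0$ for the longest element, $s_i$ for the adjacent transpositions, and $\ell$ for length. For $u\in S_n$ and $0\le j,t\le n$, set
\[
u[j]=\{u(1),\ldots,u(j)\}\qquad\text{and}\qquad u_j(t)=\#(u[j]\cap[t]).
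\]
In \emph{Bruhat order}, $v\le u$ if and only if $v_j(t)\ge u_j(t)$ for all $j$ and $t$.

We use the \emph{lifting property} \cite[Proposition 2.2.7]{BB} in the following form. The maps $z\mapsto\min(z,s_iz)$ and $z\mapsto\max(z,s_iz)$ are order-preserving, and the same holds with $zs_i$ in place of $s_iz$. Writing $u*s_i=\max(u,us_i)$, it follows that
\begin{equation}
\label{eq:adjoint}
v\le u*s_i\quad\Longleftrightarrow\quad\min(v,vs_i)\le u.
\end{equation}

\subsection{Grothendieck Polynomials and Demazure--Lascoux Operators}

Define operators on $\Z[x_1,\ldots,x_n]$ by
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\overline{\partial}_if=\partial_i\big((1-x_{i+1})f\big),\qquad
\dl_if=\overline{\partial}_i(x_if).
\]
The \emph{Grothendieck polynomials} are determined by $\Gr_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and by $\Gr_w=\overline{\partial}_i\Gr_{ws_i}$ when $w(i)<w(i+1)$. For $0\le k\le n$, let $\omega_k$ denote multiplication by $x_1\cdots x_k$.

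The $\dl_i$ are the usual Demazure operators in the variables $x_i/(1-x_i)$, so the following standard facts apply to them (see \cite{LSkeys,BSW}). The $\dl_i$ are idempotent and fix $1$. Both the $\dl_i$ and the operators $\at_i=\dl_i-1$ satisfy the braid relations, so products along reduced words define $\dl_u$ and $\at_u$ for $u\in S_n$. These satisfy
\begin{equation}
\label{eq:hecke}
\dl_u\dl_i=\dl_{u*s_i},\qquad
\dl_u=\sum_{v\le u}\at_v,\qquad
\dl_i\at_v=\begin{cases}\at_v+\at_{s_iv}&\text{if }s_iv>v,\\0&\text{if }s_iv<v.\end{cases}
\end{equation}

\subsection{Diagrams}

A \emph{diagram} is a subset $D\subseteq[n]\times[m]$, drawn in matrix coordinates. It is \emph{northwest} if $(r,c'),(r',c)\in D$ with $r<r'$ and $c<c'$ implies $(r,c)\in D$. The main example is the \emph{Rothe diagram}
\[
D(w)=\{(i,j)\in[n]\times[n]\mid i<w^{-1}(j)\text{ and }j<w(i)\}.
\]

Following \cite{StDizier}, a \emph{grave diagram} $E=(B,G)$ consists of two disjoint diagrams, whose elements are called \emph{boxes} and \emph{ghosts} respectively. Cells in $B\cup G$ are \emph{occupied}, and all others are \emph{empty}. We identify $D$ with $(D,\varnothing)$. Let $\wt(E)_i$ be the number of occupied cells in row $i$, and put
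\[
\mon(E)=(-1)^{\#G}x^{\wt(E)}.
\]
In examples, we write a column as the list of its occupied rows, with ghosts underlined. Thus $1\gh{2}4$ has boxes in rows $1$ and $4$ and a ghost in row $2$.

\section{Three \texorpdfstring{$K$}{K}-Kohnert Rules}
\label{sec:rules}

Let $E$ be a grave diagram and let $(q,c)$ be the rightmost occupied cell of row $q$. Suppose that column $c$ has an empty cell above row $q$, and let $(p,c)$ be the lowest such cell. All moves in this section are made \emph{at row $q$} and use this notation.

\subsection{The Ross--Yong and Robichaux Rules}

If $(p+1,c),\ldots,(q,c)$ are all boxes, a \emph{Ross--Yong move} takes the box at $(q,c)$ to $(p,c)$, and may leave a ghost at $(q,c)$. It is \emph{simple} if $p=q-1$. If $(p+1,c),\ldots,(q,c)$ are all ghosts, a \emph{Robichaux move} takes the ghost at $(q,c)$ to $(p,c)$, and again may leave a ghost at $(q,c)$. Let $\KKoh(w)$ be the closure of $D(w)$ under Ross--Yong moves, and $\GKKoh(w)$ its closure under both kinds of move.

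In these diagrams, the top occupant of a column is always a box. Each column therefore splits into \emph{threads}, consisting of a box and the ghosts below it that precede the next box. From top to bottom, the threads of column $c$ correspond to the cells of $D(w)$ in column $c$. Write $T(r,c)$ for the set of rows of the thread corresponding to $(r,c)$.

\begin{theorem}[{\cite[Theorems 4.26 and 5.7, Corollaries 4.28 and 4.29]{StDizier}}]
\label{thm:stdizier}
Suppose $w$ avoids the pattern $1432$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\KKoh(w)=\GKKoh(w)$, and $\Gr_w=\sum_{E\in\KKoh(w)}\mon(E)$;
\item every $E\in\KKoh(w)$ can be reached by simple Ross--Yong moves;
\item the threads of every $E\in\KKoh(w)$ satisfy $\min T(r,c)\ge\max T(r,c')$ whenever $(r,c),(r,c')\in D(w)$ and $c<c'$.
\end{enumerate}
\end{theorem}

\subsection{The Scout Rule}

\begin{definition}
\label{def:moves}
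Suppose that $(p+1,c),\ldots,(q-1,c)$ are all boxes. The occupant of $(q,c)$ may be a box or a ghost.
\begin{itemize}
\item The \emph{jump} at row $q$ takes this occupant to $(p,c)$, leaving $(q,c)$ empty.
\item The \emph{scout move} at row $q$ adds a ghost at $(p,c)$, leaving $(q,c)$ unchanged.
\end{itemize}
Let $\Scout(D)$ be the closure of a diagram $D$ under jumps and scout moves. Set
\[
\KK_D=\sum_{E\in\Scout(D)}\mon(E)\qquad\text{and}\qquad\Scout(w)=\Scout(D(w)).
\]
\end{definition}

No move destroys a ghost, so the ghost-free elements of $\Scout(D)$ are the usual Kohnert diagrams of $D$.

\begin{theorem}
\label{thm:main}
For every permutation $w\in S_n$,
\[
\Gr_w=\sum_{E\in\Scout(w)}(-1)^{|\wt(E)|-\ell(w)}x^{\wt(E)}.
\]
\end{theorem}

The proof occupies Sections~\ref{sec:chains} and~\ref{sec:northwest}.

\begin{example}
For $w=1432$, columns $2$ and $3$ of $D(w)$ are $23$ and $2$. If column $3$ ends as $2$ or $\gh{1}2$, then column $2$ can end as $23$, $12$, or $\gh{1}23$. If column $3$ ends as $1$, then $13$ and $1\gh{2}3$ are possible as well. These eleven diagrams give
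\[
\Gr_{1432}=(x_2-x_1x_2)(x_2x_3+x_1x_2-x_1x_2x_3)+x_1(x_2x_3+x_1x_2+x_1x_3-2x_1x_2x_3).
\]
\end{example}

\subsection{The Support Conjecture}

The following statement was verified through $S_9$ in \cite{StDizier}.

\begin{conjecture}[{\cite[Conjecture 3.12]{StDizier}}]
\label{conj:support}
A monomial $x^\alpha$ occurs in $\Gr_w$ if and only if some diagram in $\GKKoh(w)$ has weight $\alpha$.
\end{conjecture}

Both implications fail. In view of the verification just mentioned, our first counterexample lies in the smallest possible symmetric group.

\begin{proposition}
\label{prop:extra}
Let $w=(1,2,3,4,9,7,10,5,6,8)\in S_{10}$ and $\alpha=(4,4,4,4)$. Then $\GKKoh(w)$ contains a diagram of weight $\alpha$, but $[x^\alpha]\Gr_w=0$.
\end{proposition}

\begin{proof}
Table~\ref{tab:extra} constructs the diagram. The nonempty rows of $D(w)$ are $\{5,6,7,8\}$, $\{5,6\}$, and $\{5,6,8\}$. They are nested, so $w$ is vexillary of shape $\lambda=(4,3,2)$. By \cite[Theorem 5.8]{KMY}, every exponent of $\Gr_w$ is then the weight of a semistandard set-valued tableau of shape $\lambda$, with rows weakly increasing and columns strictly increasing.

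Such a tableau $U$ of weight $\alpha$ would contain each of $1,2,3,4$ in each of its four columns. Thus $U(1,4)=\{1,2,3,4\}$, which forces the other cells of row $1$ to be $\{1\}$. Next $U(2,3)=\{2,3,4\}$, which forces the other cells of row $2$ to be $\{2\}$. But then $U(3,1)=U(3,2)=\{3,4\}$, and row $3$ is not weakly increasing.
\end{proof}

\begin{proposition}
\label{prop:missing}
Let $w=(1,2,3,9,8,7,11,4,5,6,10)\in S_{11}$ and $\alpha=(6,6,6,6,3)$. Then $[x^\alpha]\Gr_w\ne0$, but no diagram in $\GKKoh(w)$ has weight $\alpha$.
\end{proposition}

\begin{proof}
Table~\ref{tab:missing} constructs an element of $\Scout(w)$ of weight $\alpha$. The sum in Theorem~\ref{thm:main} has no cancellation, so $[x^\alpha]\Gr_w\neq0$.

Suppose that $E\in\GKKoh(w)$ has weight $\alpha$. The nonempty columns of $D(w)$ have indices $4,5,6,7,8,10$, and they equal $4567$, $4567$, $4567$, $45$, $4$, $7$. In $E$, all six must be occupied in rows $1$ through $4$.

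Call the largest occupied row of a column its \emph{depth}. A move never increases a depth, and decreases it by at most one. It cannot decrease the depth of a column if some column further right has the same depth. Hence columns $4,5,6$ always remain at least as deep as columns $7,8,10$. The three occupied cells in row $5$ of $E$ therefore lie in columns $4,5,6$. Each of these columns has four boxes and one ghost.

Erasing some columns, together with the moves made in them, turns a legal move sequence into another one. If we erase any two of columns $4,5,6$ and renumber the rest, we obtain an element of $\GKKoh(123765948)$ of weight $(4,4,4,4,1)$. There are exactly two such elements \cite[Proposition 3.9]{StDizier}, so two of the columns $4,5,6$ of $E$ are identical. Keeping only those two gives an element of $\GKKoh(123678945)$ in which $T(r,4)=T(r,5)$ is a two-element set for some $r$. Since $123678945$ avoids $1432$, this contradicts Theorem~\ref{thm:stdizier}.
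\end{proof}

\section{Operator Words and Bruhat Chains}
\label{sec:chains}

In this section, we expand any product of the operators $\dl_i$ and $\omega_k$, applied to $1$, as a sum over grave diagrams. Each factor $\omega_k$ will contribute one column with $k$ boxes.

\subsection{Columns as Relations}

A \emph{$k$-column} is a pair $C=(B,G)$ of disjoint subsets of $[n]$ with $\#B=k$. For $0\le s\le t\le n$, set
\[
b(s,t)=\#\big(B\cap(s,t]\big),\qquad
d(s,t)=\begin{cases}b(s,t)+1&\text{if }s<t\text{ and }t\in G,\\ b(s,t)&\text{otherwise.}\end{cases}
\]
Note that $d(s,t)\le t-s$, and that $d(s,t)=b(s,r)+d(r,t)$ for $s\le r<t$. For a second column $C'$, we denote these functions by $b'$ and $d'$.

\begin{definition}
For $u,v\in S_n$ and a $k$-column $C$, write $u\xrightarrow{C}v$ if for all $0\le s\le t\le n$,
\begin{align}
u_j(t)-v_j(s)&\le b(s,t)\qquad\text{for }0\le j\le k,\tag{L}\label{eq:L}\\
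v_j(t)-u_j(s)&\ge d(s,t)\qquad\text{for }k\le j\le n.\tag{H}\label{eq:H}
\end{align}
\end{definition}

The inequalities with $s=t$ say exactly that $v\le u$. Condition \eqref{eq:H} is automatic for $j=n$. The relation is \emph{monotone}: it is preserved when $u$ increases or $v$ decreases.

Call $v$ \emph{$q$-free} if each of $1,\ldots,q-1$ appears to the left of $q$ in the one-line notation of $v$. In that case, for every $j$ either $q\notin v[j]$ or $[q]\subseteq v[j]$.

Without ghosts, the first assertion of the next lemma is a form of Deodhar's lemma on minimal lifts \cite{Deodhar}. The first half of the construction is the greedy matching used to compute left keys, as in \cite{SY,PY}.

\begin{lemma}
\label{lem:lift}
Fix $v$ and a $k$-column $C=(B,G)$. If the set $\{u\mid u\xrightarrow{C}v\}$ is nonempty, then it has a least element $z$, and $z[k]=B$. If moreover $v$ is $q$-free and $q\notin B\cup G$, then $z$ is $q$-free.
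\end{lemma}

\begin{proof}
We use a parking process. Cars with preferences $a_i\ge1$ arrive one at a time. Each takes the smallest available spot of a set $P\subseteq[n]$ that is at least its preference, and leaves if there is none. The number of cars parked in $[t]$ is then
\begin{equation}
\label{eq:parking}
\min_{0\le s\le t}\Big(\#\{i\mid a_i\le s\}+\#\big(P\cap(s,t]\big)\Big).
\end{equation}
Indeed, each term is an upper bound. Equality holds when $s$ is the largest untaken spot of $P\cap[t]$, or $s=0$ if there is no such spot. Fix some $u$ with $u\xrightarrow{C}v$.

\medskip
\noindent\textbf{Step 1:} Park cars $i=1,\ldots,k$ in $B$ with preferences $v(i)$, and let $z(i)$ be the spot of car $i$. For $j\le k$, the number of cars $i\le j$ parked in $[t]$ is
\[
\min_{s\le t}\big(v_j(s)+b(s,t)\big).
\]
By \eqref{eq:L}, this is at least $u_j(t)$. Taking $j=k$ and $t=n$ shows that all $k$ cars park. The displayed minimum is therefore $z_j(t)$, and \eqref{eq:L} is equivalent to $u_j\le z_j$ for all $j\le k$.

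\medskip
\noindent\textbf{Step 2:} Park cars $i=n,n-1,\ldots,k+1$ in $[n]\setminus B$ in the opposite direction: $z(i)$ is the largest available spot that is at most $a_i$. Here $a_i=v(i)-1$ if $v(i)\in G$, and $a_i=v(i)$ otherwise. Fix $j\ge k$ and $s$. For $t\geq s$, put
\[
v_j^*(t)=\#\{i>j\mid v(i)>t\}=n-j-t+v_j(t),\qquad f(t)=v_j^*(t)+(t-s)-b(s,t).
\]
By the mirror image of \eqref{eq:parking}, the number $M$ of cars $i>j$ parked in $(s,n]$ is the least of the numbers $f(t)$ for $t\ge s$ and $f(g-1)-1$ for $g\in G\setminus v[j]$ with $g>s$. Now let $g\in G$ with $g>s$. Then $f(g)=f(g-1)$ if $g\notin v[j]$, and $f(g)=f(g-1)+1$ if $g\in v[j]$. It follows that
\[
M=\min_{t\ge s}\big(v_j^*(t)+(t-s)-d(s,t)\big).
\]
The inequalities \eqref{eq:H} for this $j$ and $s$ say exactly that $u_j^*(s)\le M$. Taking $j=k$ and $s=0$ shows that all $n-k$ cars park. So $z$ is a permutation, $M=z_j^*(s)$, and \eqref{eq:H} is equivalent to $u_j\le z_j$ for all $j\ge k$.

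Since $z$ does not depend on $u$, the two steps show that $\{u\mid u\xrightarrow{C}v\}=\{u\mid u\ge z\}$.

\medskip
\noindent\textbf{Step 3:} Suppose that $v$ is $q$-free and $q\notin B\cup G$. Let $i=z^{-1}(q)>k$ and $m=v^{-1}(q)$. If $m>k$, then $a_m=q$, so spot $q$ is taken no later than the turn of car $m$. Thus $i\ge m$ in all cases. Every car $h>i$ then has $v(h)>q$, and hence $a_h\ge q$. It arrives while spot $q$ is available, so $z(h)>q$. Thus $z$ is $q$-free.
\end{proof}

\subsection{A Commutation Formula}

Fix $k$ throughout this subsection, and set
\[
P_{u,v}=\sum_{C}\mon(C),
\]
where the sum is over all $k$-columns $C$ with $u\xrightarrow{C}v$. Call a $k$-subset $B$ a \emph{basis} for $(u,v)$ if $u\xrightarrow{(B,\varnothing)}v$. Then
\begin{equation}
\label{eq:basis}
B\text{ is a basis for }(u,v)\quad\Longleftrightarrow\quad B=z[k]\text{ for some }z\text{ with }v\le z\le u.
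\end{equation}
The forward implication is Lemma~\ref{lem:lift}. For the converse, $z\xrightarrow{(z[k],\varnothing)}z$ holds by inspection, and we apply monotonicity.

For $S\subseteq[n]$, let $\chi(u,v,S)$ be $1$ if $S$ contains a basis for $(u,v)$, and $0$ otherwise. Put
\[
\mu_S=\prod_{i\in S}x_i\prod_{i\in[n]\setminus S}(1-x_i).
\]
The sets in \eqref{eq:basis} are the bases of a positroid \cite{TW}, and the next lemma amounts to grouping its spanning sets by external activity \cite{Crapo}. We argue directly.

\begin{lemma}
\label{lem:spanning}
For all $u,v\in S_n$, one has $P_{u,v}=\sum_{S\subseteq[n]}\chi(u,v,S)\,\mu_S$.
\end{lemma}

\begin{proof}
For a basis $B$, let $A(B)$ be the set of $g\notin B$ with $u\xrightarrow{(B,\{g\})}v$. Each inequality involves at most one ghost, so $u\xrightarrow{(B,G)}v$ if and only if $B$ is a basis and $G\subseteq A(B)$. Hence
\[
P_{u,v}=\sum_B\ \prod_{i\in B}x_i\prod_{g\in A(B)}(1-x_g)=\sum_B\ \sum_{\substack{S\supseteq B\\ S\cap A(B)=\varnothing}}\mu_S.
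\]
It suffices to show that a basis $B\subseteq S$ satisfies $S\cap A(B)=\varnothing$ exactly when it is the lexicographically first basis contained in $S$.

Suppose that $B'\subseteq S$ is an earlier basis. The least element $g$ of the symmetric difference lies in $B'$, and $b'(s,g)=b(s,g)+1$ for all $s<g$. So \eqref{eq:H} for $B'$ gives $g\in S\cap A(B)$.

Conversely, let $g\in S\cap A(B)$. By \eqref{eq:H}, we have $v_k(g)>b(0,g)$, and so $v_k(n)-v_k(g)<b(g,n)$. Let $h>g$ be minimal with $v_k(h)-v_k(g)<b(g,h)$. For $g\le t<h$, this choice gives
\[
v_k(t)-v_k(g)\ge b(g,t)\qquad\text{and}\qquad v_k(h)-v_k(t)\le b(t,h)-1.
\]
In particular, $h\in B$. The first inequality persists if $k$ is replaced by $j\ge k$, and the second if $k$ is replaced by $j\le k$.

We check that $B'=(B\setminus\{h\})\cup\{g\}$ is a basis. We have $b'(s,t)<b(s,t)$ only when $g\le s<h\le t$. In that case, for $j\le k$,
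\[
u_j(t)-v_j(s)=\big(u_j(t)-v_j(h)\big)+\big(v_j(h)-v_j(s)\big)\le b(h,t)+b(s,h)-1=b'(s,t).
\]
We have $b'(s,t)>b(s,t)$ only when $s<g\le t<h$. In that case, for $j\ge k$,
\[
v_j(t)-u_j(s)=\big(v_j(t)-v_j(g)\big)+\big(v_j(g)-u_j(s)\big)\ge b(g,t)+b(s,g)+1=b'(s,t).
\]
Thus $B'$ is a basis contained in $S$, and it precedes $B$.
\end{proof}

\begin{proposition}
\label{prop:commute}
For every $u\in S_n$, one has the operator identity
\[
\dl_u\,\omega_k=\sum_{v\in S_n}P_{u,v}\,\at_v.
\]
\end{proposition}

\begin{proof}
We use induction on $\ell(u)$. For $u=e$, Lemma~\ref{lem:spanning} gives $P_{e,e}=x_1\cdots x_k$ and $P_{e,v}=0$ for $v\ne e$. Assume the identity for $u$, and let $u'=s_iu>u$.

Put $\delta=x_i(1-x_{i+1})\partial_i$, so that $\dl_i(fg)=(s_if)\,\dl_ig+(\delta f)\,g$. By \eqref{eq:hecke}, we must show for all $v<v'=s_iv$ that
\[
P_{u',v}=s_iP_{u,v}+\delta P_{u,v}\qquad\text{and}\qquad P_{u',v'}=s_iP_{u,v}+\delta P_{u,v'}.
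\]
We have $s_i\mu_U=\mu_{s_iU}$, and $\delta\mu_U=0$ when $s_iU=U$. The other subsets of $[n]$ come in pairs $S=R\cup\{i\}$ and $S'=R\cup\{i+1\}$ with $i,i+1\notin R$. For these, $\delta\mu_S=\mu_S$ and $\delta\mu_{S'}=-\mu_S$. By Lemma~\ref{lem:spanning}, it is enough to prove
\begin{align}
\chi(u',v,U)&=\chi(u',v',U)=\chi(u,v,s_iU)\qquad\text{if }s_iU=U\text{ or }U=S',\label{eq:chi1}\\
\chi(u',v,S)&=\chi(u,v,S),\label{eq:chi2}\\
\chi(u',v',S)&=\chi(u,v,S')+\chi(u,v',S)-\chi(u,v',S').\label{eq:chi3}
\end{align}

We use the description \eqref{eq:basis}. Write $z^-<z^+$ for the two elements of $\{z,s_iz\}$. By the lifting property, $v\le z\le u'$ implies
\[
v\le z^-\le u\qquad\text{and}\qquad v'\le z^+\le u'.
\]
Also $z^+[k]=s_i(z^-[k])$, and if these two sets differ, then $z^-[k]$ is the one containing $i$. For $U$ as in \eqref{eq:chi1}, it follows that $z[k]\subseteq U$ implies $z^-[k]\subseteq s_iU$, and that $z[k]\subseteq s_iU$ implies $z^+[k]\subseteq U$. This proves \eqref{eq:chi1}. Similarly, $z[k]\subseteq S$ implies $z^-[k]\subseteq S$, which proves \eqref{eq:chi2}.

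For \eqref{eq:chi3}, suppose first that $\chi(u,v,R)=0$. If $v'\le z\le u'$ and $z[k]\subseteq S$, then $i\in z[k]$, since otherwise $z^-[k]\subseteq R$. Thus $z=z^-\le u$, and we get $\chi(u',v',S)=\chi(u,v',S)$. If $v\le z\le u$ and $z[k]\subseteq S'$, then $i+1\in z[k]$, so $z=z^+\ge v'$. Hence $\chi(u,v,S')=\chi(u,v',S')$, and \eqref{eq:chi3} holds.

Suppose instead that $R$ contains a basis $B$ for $(u,v)$. Then $\chi(u,v,S')=1$, and $\chi(u',v',S)=1$ by \eqref{eq:chi1} with $U=R$. We need $\chi(u,v',S)=\chi(u,v',S')$. Both sides vanish unless $v'\le u$. If $v'\le u$, we claim that $B$ is a basis for $(u,v')$, so that both sides are $1$. The inequalities with $s=t$ hold because $v'\le u$. The numbers $v'_j(t)$ and $v_j(t)$ can differ only for $t=i$, and when they do, $v'_j(i)=v_j(i-1)$. As $i\notin B$, an inequality with $s<t$ involving such a number is the inequality for $(u,v)$ with $i$ replaced by $i-1$.
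\end{proof}

\subsection{The Chain Formula}

A \emph{word} is a sequence $Q=Q_1\cdots Q_N$ in the letters $\omega_0,\ldots,\omega_n$ and $\dl_1,\ldots,\dl_{n-1}$. Let $F_Q$ be the polynomial obtained by applying this product of operators to $1$. A \emph{$Q$-diagram} is a grave diagram with $n$ rows that has one $k$-column for each letter $\omega_k$ of $Q$, in the same left-to-right order.

\begin{definition}
A \emph{chain} for a $Q$-diagram $E$ is a sequence $v^0,\ldots,v^N$ in $S_n$ such that for each $a\in[N]$:
\begin{itemize}
\item if $Q_a=\dl_i$, then $v^a\le v^{a-1}*s_i$;
\item if $Q_a=\omega_k$ and $C$ is the corresponding column of $E$, then $v^{a-1}\xrightarrow{C}v^a$.
\end{itemize}
Let $X_n(Q,u)$ be the set of $Q$-diagrams that have a chain with $v^0=u$.
\end{definition}

Both conditions are preserved when $v^{a-1}$ increases or $v^a$ decreases.

\begin{proposition}
\label{prop:chains}
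If a $Q$-diagram $E$ has a chain, then there is a least $u$ with $E\in X_n(Q,u)$. This permutation, denoted $\key(E)$, is $q$-free whenever row $q$ of $E$ is empty. For every $u\in S_n$,
\[
\dl_uF_Q=\sum_{E\in X_n(Q,u)}\mon(E).
\]
\end{proposition}

\begin{proof}
We use induction on $N$. For $N=0$, the only diagram has key $e$, and $\dl_u1=1$.

If $Q=\dl_iQ'$, then $X_n(Q,u)=X_n(Q',u*s_i)$, and the formula follows from \eqref{eq:hecke}. If $E$ has key $y$ as a $Q'$-diagram, then by \eqref{eq:adjoint} it has key $\min(y,ys_i)$ as a $Q$-diagram. Sorting two adjacent entries into increasing order preserves $q$-freeness.

If $Q=\omega_kQ'$, split $E$ into its first column $C$ and a $Q'$-diagram $E'$. By monotonicity, $E\in X_n(Q,u)$ if and only if $E'$ has a chain and $u\xrightarrow{C}\key(E')$. Lemma~\ref{lem:lift} now gives both assertions about $\key(E)$. The inductive hypothesis and M\"obius inversion give
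\[
\at_vF_{Q'}=\sum_{\key(E')=v}\mon(E').
\]
Applying Proposition~\ref{prop:commute} to $F_{Q'}$ completes the induction.
\end{proof}

\section{Northwest Diagrams}
\label{sec:northwest}

In this section, a \emph{move} means a jump or a scout move. We attach a word $Q$ to each northwest diagram $D$, and prove that $\Scout(D)=X_n(Q,e)$.

\subsection{Diagrams to Words}

\begin{definition}
\label{def:builds}
We define recursively when a word \emph{builds} a diagram.
\begin{enumerate}[label=\textup{(W\arabic*)},start=0]
\item For each $n\geq 0$, the empty word builds the diagram with $n$ rows and no columns.
\item If $Q'$ builds $D'\subseteq[n]\times[m]$ and $0\le k\le n$, then $\omega_kQ'$ builds the diagram obtained by attaching the column $[k]$ to the left of $D'$.
\item If $Q'$ builds $D'\subseteq[n-1]\times[m]$ and $\rho\in[n]$, then $\dl_\rho\dl_{\rho+1}\cdots\dl_{n-1}Q'$ builds the diagram obtained from $D'$ by inserting an empty row as row $\rho$.
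\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:built}
Every northwest diagram is built by some word.
\end{lemma}

\begin{proof}
Deleting a row or column preserves the northwest property. If $D$ has an empty row, delete it and use (W2). If not, the northwest property forces the first column to have the form $[k]$, and we use (W1). The result follows by induction on $n+m$.
\end{proof}

In the situation of (W2), put $\gamma=s_\rho s_{\rho+1}\cdots s_{n-1}$. Thus $\gamma(n)=\rho$, and $\gamma$ is increasing on $[n-1]$. Since $e*s_\rho*\cdots*s_{n-1}=\gamma$, we have
\begin{equation}
\label{eq:gamma}
X_n(\dl_\rho\cdots\dl_{n-1}Q',e)=X_n(Q',\gamma).
\end{equation}
The word $Q'$ contains only letters $\omega_k$ with $k<n$ and $\dl_i$ with $i<n-1$.

\begin{lemma}
\label{lem:insert}
Suppose $D$ arises from $D'$ by \textup{(W2)}. Let $E'$ be a $Q'$-diagram with $n-1$ rows, and let $E$ be obtained from it by inserting an empty row as row $\rho$.
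\begin{enumerate}[label=\textup{(\roman*)}]
\item A sequence $(v^a)$ in $S_{n-1}$ is a chain for $E'$ if and only if $(\gamma v^a)$ is a chain for the $Q'$-diagram $E$.
\item If $E'\in\Scout(D')$, then $E\in\Scout(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\phi(t)=t$ for $t<\rho$ and $\phi(t)=t-1$ for $t\ge\rho$. Then $(\gamma v)_j(t)=v_j(\phi(t))$ for $j<n$. The map $v\mapsto\gamma v$ is therefore an order embedding, and it commutes with $*s_i$ for $i<n-1$. This handles the letters $\dl_i$. For corresponding columns of $E$ and $E'$, we have $b(s,t)=b'(\phi(s),\phi(t))$ and $d(s,t)\le d'(\phi(s),\phi(t))$, with equality when $t\ne\rho$. Every pair of indices for $E'$ is the image of a pair with $t\ne\rho$. So the two systems of inequalities are equivalent.

(ii) A move that does not cross the inserted row can be copied unchanged. A move in column $c$ that crosses it is replaced by a move of the same type landing at $(\rho,c)$, followed by a jump at row $\rho$. The jump is legal because $(\rho,c)$ is the only occupied cell of its row, and both boxes and ghosts may jump over boxes.
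\end{proof}

\subsection{The Easy Inclusion}

\begin{proposition}
\label{prop:easy}
If $Q$ builds a diagram $D$ with $n$ rows, then $\Scout(D)\subseteq X_n(Q,e)$.
\end{proposition}

\begin{proof}
First, $D\in X_n(Q,e)$ by induction on Definition~\ref{def:builds}. For (W1), use $e\xrightarrow{([k],\varnothing)}e$. For (W2), use \eqref{eq:gamma} and Lemma~\ref{lem:insert}(i). It remains to show that $X_n(Q,e)$ is closed under moves.

Suppose that a move on $E\in X_n(Q,e)$ at row $q$ lands in row $p$, changing a $k$-column $C$ into $C'$. Choose a chain for $E$ starting at $e$, and let $u\xrightarrow{C}v$ be its step at this column. By monotonicity, we may take $v$ to be the key of the part of $E$ to the right of $C$, with respect to the remaining letters of $Q$. That part is empty in row $q$, so $v$ is $q$-free by Proposition~\ref{prop:chains}. We show that $u\xrightarrow{C'}v$, so that the same chain works after the move.

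Consider \eqref{eq:L}. We have $b'(s,t)<b(s,t)$ only when a box jumps and $p\le s<q\le t$. Then $b'(s,t)=b(s,t)-1$. Let $j\le k$. If $q\notin v[j]$, then
\[
u_j(t)-v_j(s)\le u_j(t)-v_j(q)+(q-1-s)\le b(q,t)+(q-1-s)=b(s,t)-1.
\]
Otherwise $[q]\subseteq v[j]$, and
\[
u_j(t)-v_j(s)=u_j(t)-v_j(p-1)-(s-p+1)\le b(p-1,t)-(s-p+1)=b(s,t)-1.
\]

Now consider \eqref{eq:H}. We have $d'(s,t)>d(s,t)$ only when $s<p\le t<q$, and then $d'(s,t)=b(s,t)+1$. Let $j\ge k$. If $q\notin v[j]$, then
\[
v_j(t)-u_j(s)\ge v_j(q)-u_j(s)-(q-1-t)\ge d(s,q)-(q-1-t)=b(s,t)+1.
\]
The last equality holds because row $q$ of $C$ is occupied and the rows strictly between $t$ and $q$ hold boxes. Otherwise $[q]\subseteq v[j]$, and $v_j(t)-u_j(s)\ge t-s\ge b(s,t)+1$ because row $p$ of $C$ is empty.
\end{proof}

\subsection{The Hard Inclusion}

To reach a given element of $X_n(Q,e)$, we must find a move that can be undone. We locate one by following the last entries $v^a(n)$ along a maximal chain. The next lemma treats a single column.

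\begin{lemma}
\label{lem:undo}
Let $C=(B,G)$ be a $k$-column with $k<n$, and suppose $u\xrightarrow{C}v$. Put $p=u(n)$ and $q=v(n)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p=q$, then row $q$ of $C$ is empty.
\item Suppose that $p\ne q$, and that $v$ is Bruhat-maximal subject to $u\xrightarrow{C}v$. Then $C$ is obtained by a move at row $q$ from a $k$-column $C'$ with $u\xrightarrow{C'}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v\le u$, we have $p\le q$. Taking $j=n-1$ in \eqref{eq:H} gives
\begin{equation}
\label{eq:gap}
d(p-1,q)\le q-p.
\end{equation}
This proves (i). Now assume the hypotheses of (ii). Since $p\notin u[j]$ for $j<n$,
\begin{equation}
\label{eq:hole}
u_j(s)\le u_j(p-1)+s-p\qquad\text{for }j<n\text{ and }s\ge p.
\end{equation}
By \eqref{eq:gap}, there is a least $g\in\{p,\ldots,q\}\setminus B$, and $g<q$ if $g\in G$. Define
\[
r=\begin{cases}g&\text{if }g\notin G,\\ \min\{t>g\mid t\notin B\cap v[k]\}&\text{if }g\in G.\end{cases}
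\]
As $q\notin v[k]$, we have $p\le r\le q$. In both cases, $r\notin B\cap v[k]$.

\medskip
\noindent\textbf{Step 1:} We show that for $k\le j<n$,
\begin{align}
v_j(r-1)-u_j(s)&\ge r-s&&\text{if }s\ge p,\label{eq:slack1}\\
v_j(r-1)-u_j(s)&\ge b(s,r-1)+1&&\text{if }s<r\text{ and }g\in G.\label{eq:slack2}
\end{align}
Suppose $g\in G$. The rows strictly between $g$ and $r$ lie in $B\cap v[j]$, so $v_j(r-1)=v_j(g)+b(g,r-1)$. Hence \eqref{eq:H} at $(s,g)$ gives \eqref{eq:slack2} for $s<g$. The case $s=p-1$ reads
\[
v_j(r-1)-u_j(p-1)\ge r-p.
\]
If $g\notin G$, the same inequality is \eqref{eq:H} at $(p-1,r-1)$. Combining it with \eqref{eq:hole} proves \eqref{eq:slack1}. Finally, \eqref{eq:slack1} implies the remaining cases $g\le s<r$ of \eqref{eq:slack2}.

\medskip
\noindent\textbf{Step 2:} We show that $r=q$. Suppose that $r<q$. Let $r'$ be the least value greater than $r$ that appears to the right of $r$ in $v$; it exists because $v(n)=q$. Exchange the values $r$ and $r'$ in $v$ to obtain $y>v$. Then $y_j(t)\ne v_j(t)$ only when $v^{-1}(r)\le j<v^{-1}(r')$ and $r\le t<r'$. For such $j$ and $t$, the choice of $r'$ gives $\{r,\ldots,t\}\subseteq v[j]$, so
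\[
y_j(t)=v_j(t)-1=v_j(r-1)+t-r.
\]
We check that $u\xrightarrow{C}y$, which will contradict the maximality of $v$.

Suppose an inequality \eqref{eq:L} involves a changed value $y_j(s)$. Then $r\in v[j]\subseteq v[k]$, so $r\notin B$. Therefore
\[
u_j(t)-y_j(s)\le b(r-1,t)-(s-r)\le b(s,t).
\]
Suppose an inequality \eqref{eq:H} involves a changed value $y_j(t)$, so that $k\le j<n$ and $t\ge r$.
\begin{itemize}
\item If $s\ge r$, then \eqref{eq:slack1} gives $y_j(t)-u_j(s)\ge t-s\ge d(s,t)$.
\item If $s<r$ and $g\in G$, then \eqref{eq:slack2} gives $y_j(t)-u_j(s)\ge b(s,r-1)+(t-r+1)\ge d(s,t)$.
\item If $s<r$ and $g\notin G$, then row $r$ is empty, so $d(r-1,t)\le t-r$. Now \eqref{eq:H} at $(s,r-1)$ gives $y_j(t)-u_j(s)\ge b(s,r-1)+(t-r)\ge d(s,t)$.
\end{itemize}
This contradiction shows that $r=q$.

\medskip
\noindent\textbf{Step 3:} We construct $C'$ when $g\in G$. By Step 2, all rows strictly between $g$ and $q$ hold boxes. If row $q$ is occupied, obtain $C'$ by deleting the ghost in row $g$. This only weakens the inequalities, and the scout move at row $q$ recovers $C$. If row $q$ is empty, obtain $C'$ by moving the ghost from row $g$ to row $q$, so that the jump at row $q$ recovers $C$. The only new inequalities are $v_j(q)-u_j(s)\ge b(s,q)+1$ for $s<q$ and $k\le j<n$. They follow from \eqref{eq:slack2}.

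\medskip
\noindent\textbf{Step 4:} We construct $C'$ when $g\notin G$. By Step 2, row $q$ is empty and rows $p,\ldots,q-1$ hold boxes. Obtain $C'$ by moving the box from row $p$ to row $q$, so that the jump at row $q$ recovers $C$.

We have $b'(s,t)<b(s,t)$ only when $s<p\le t<q$. In that case, for $j\le k$, \eqref{eq:hole} gives
\[
u_j(t)-v_j(s)\le u_j(p-1)-v_j(s)+(t-p)\le b(s,p-1)+(t-p)=b'(s,t).
\]
We have $d'(s,t)>d(s,t)$ only when $p\le s<q\le t$. In that case, for $k\le j<n$, \eqref{eq:hole} gives
\[
v_j(t)-u_j(s)\ge v_j(t)-u_j(p-1)-(s-p)\ge d(p-1,t)-(s-p)=d'(s,t).
\]
Thus $u\xrightarrow{C'}v$.
\end{proof}

\begin{proposition}
\label{prop:hard}
If $Q$ builds a diagram $D$ with $n$ rows, then $X_n(Q,e)\subseteq\Scout(D)$.
\end{proposition}

\begin{proof}
We use induction on Definition~\ref{def:builds}. The case (W0) is trivial.

For (W1), let $E\in X_n(Q,e)$, with a chain whose first step is $e\xrightarrow{C}v$. Then $v=e$. Condition \eqref{eq:L} with $j=t=k$ and $s=0$ places the boxes of $C$ in $[k]$. Condition \eqref{eq:H} with $j=k$ and $s=0$ then excludes ghosts. The rest of $E$ lies in $X_n(Q',e)\subseteq\Scout(D')$. A column on the far left obstructs no move, so $E\in\Scout(D)$.

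For (W2), by \eqref{eq:gamma} we must show that each $E\in X_n(Q',\gamma)$ lies in $\Scout(D)$. We use a second induction, on the sum of $n+1-i$ over the occupied cells $(i,c)$ of $E$. Every move increases this sum.

Choose a chain $\gamma=v^0,v^1,\ldots,v^N$ for the $Q'$-diagram $E$ with $\sum_a\ell(v^a)$ as large as possible. Increasing $v^a$ preserves the condition at step $a+1$. Hence each $v^a$ with $a\ge1$ is Bruhat-maximal subject to the condition at step $a$. In particular, if $Q'_a=\dl_i$, then $v^a=v^{a-1}*s_i$. Since $i<n-1$, such a step does not change the last entry.

Suppose first that $v^a(n)=\rho$ for all $a$. Then row $\rho$ of $E$ is empty by Lemma~\ref{lem:undo}(i), and every $v^a$ lies in $\gamma S_{n-1}$. By Lemma~\ref{lem:insert}(i), deleting row $\rho$ gives an element of $X_{n-1}(Q',e)\subseteq\Scout(D')$. Thus $E\in\Scout(D)$ by Lemma~\ref{lem:insert}(ii).

Otherwise, let $a$ be the last index with $v^{a-1}(n)\ne v^a(n)$, and put $q=v^a(n)$. Step $a$ corresponds to a column $C$ of $E$. By Lemma~\ref{lem:undo}(i), all columns to the right of $C$ are empty in row $q$. Replace $C$ by the column $C'$ of Lemma~\ref{lem:undo}(ii) to obtain $E'$. The same chain shows that $E'\in X_n(Q',\gamma)$, and a legal move at row $q$ takes $E'$ to $E$. By the second induction $E'\in\Scout(D)$, and so $E\in\Scout(D)$.
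\end{proof}

\subsection{The Rule}

\begin{theorem}
\label{thm:northwest}
Let $D$ be a northwest diagram with $n$ rows. For every word $Q$ that builds $D$,
\[
\Scout(D)=X_n(Q,e)\qquad\text{and}\qquad\KK_D=F_Q.
\]
In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if the first column of $D$ is $[k]$ and deleting it gives $D'$, then $\KK_D=\omega_k\KK_{D'}$;
\item if row $\rho$ of $D$ is empty and deleting it gives $D'$, then $\KK_D=\dl_\rho\cdots\dl_{n-1}\KK_{D'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equality of sets is Propositions~\ref{prop:easy} and~\ref{prop:hard}. Proposition~\ref{prop:chains} with $u=e$ then gives $\KK_D=F_Q$. For (i) and (ii), choose a word building $D'$ by Lemma~\ref{lem:built}, and extend it by (W1) or (W2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $E\in\Scout(w)$ has $\ell(w)$ boxes, so the assertion is that $\Gr_w=\KK_{D(w)}$. This is clear for $n=1$. For $n>1$, let $\rho=w^{-1}(1)$. Obtain $w'\in S_{n-1}$ by deleting the entry $1$ from $w$ and lowering the other entries by one. The first column of $D(w)$ is $[\rho-1]$, row $\rho$ is empty, and deleting both leaves $D(w')$. By Theorem~\ref{thm:northwest},
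\[
\KK_{D(w)}=\omega_{\rho-1}\dl_\rho\cdots\dl_{n-1}\KK_{D(w')}.
\]
By induction on $n$, it suffices to check that
\[
\Gr_w=\omega_{\rho-1}\dl_\rho\cdots\dl_{n-1}\Gr_{w'}.
\]
This holds for $w=w_0$. It then holds whenever $\rho=n$, since $\overline{\partial}_i$ commutes with $\omega_{n-1}$ for $i<n-1$. For $\rho<n$, it follows by descending induction on $\rho$, using $\Gr_w=\overline{\partial}_\rho\Gr_{ws_\rho}$ and $\overline{\partial}_\rho\,\omega_\rho=\omega_{\rho-1}\dl_\rho$.
\end{proof}

For $\alpha\in\Z_{\ge0}^n$, the \emph{Lascoux polynomial} $\mathfrak{L}_\alpha$ equals $x^\alpha$ when $\alpha$ is weakly decreasing, and satisfies $\mathfrak{L}_{s_i\alpha}=\dl_i\mathfrak{L}_\alpha$ when $\alpha_i\ge\alpha_{i+1}$. Let $D(\alpha)$ be the left-justified diagram with $\alpha_i$ boxes in row $i$.

\begin{corollary}
For every $\alpha\in\Z_{\ge0}^n$, one has $\mathfrak{L}_\alpha=\KK_{D(\alpha)}$.
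\end{corollary}

\begin{proof}
If $\alpha$ has no zero entry, then $\mathfrak{L}_\alpha=\omega_n\mathfrak{L}_{\alpha-(1,\ldots,1)}$. If $\alpha_\rho=0$ and deleting this entry gives $\alpha'$, then $\mathfrak{L}_\alpha=\dl_\rho\cdots\dl_{n-1}\mathfrak{L}_{\alpha'}$. These are the recursions of Theorem~\ref{thm:northwest} for the northwest diagram $D(\alpha)$.
\end{proof}

\section{1432-Avoiding Permutations}
\label{sec:1432}

We close by showing that Theorem~\ref{thm:main} extends the formula of Theorem~\ref{thm:stdizier}(i) diagram by diagram. For $E\in\KKoh(w)$, define $\Phi(E)$ by making the lowest cell of each thread a box and its other cells ghosts. The occupied cells do not change.

\begin{proposition}
\label{prop:flip}
If $w$ avoids $1432$, then $\Phi$ is a weight-preserving bijection from $\KKoh(w)=\GKKoh(w)$ to $\Scout(w)$.
\end{proposition}

\begin{proof}
The threads of $E$ are recovered by cutting each column of $\Phi(E)$ just below each box, so $\Phi$ is injective. A simple Ross--Yong move either raises the top cell of a thread by one row, or extends the thread upward by one cell. Under $\Phi$, the first becomes a jump and the second becomes a scout move. By Theorem~\ref{thm:stdizier}(ii), the map $\Phi$ therefore sends $\KKoh(w)$ into $\Scout(w)$. By Theorems~\ref{thm:stdizier}(i) and~\ref{thm:main}, the size of each set is the sum of the absolute values of the coefficients of $\Gr_w$. Hence $\Phi$ is a bijection.
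\end{proof}

\appendix

\section{Move Sequences}
\label{sec:appendix}

Each line of Tables~\ref{tab:extra} and~\ref{tab:missing} lists some moves and the nonempty columns that result from them. A move is recorded by the row at which it is made, with a hat if it increases the number of ghosts. The first line of each table is the Rothe diagram.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|llll}
\text{moves}&\text{col.\ }5&\text{col.\ }6&\text{col.\ }7&\text{col.\ }8\\\hline
&567&567&5&57\\
5,4,3,2&567&567&5&17\\
\widehat5,4,3,2&567&567&1\gh{5}&17\\
6,4,3,2&567&157&1\gh{5}&17\\
6,4,3,\widehat2&1\gh{2}57&157&1\gh{5}&17\\
7,6&1\gh{2}57&157&1\gh{5}&15\\
7,6,4,\widehat3&1\gh{2}57&12\gh{3}5&1\gh{5}&15\\
7,6,4&1\gh{2}35&12\gh{3}5&1\gh{5}&15\\
5,\widehat4,\widehat3&1\gh{2}35&12\gh{3}5&1\gh{5}&12\gh{34}\\
\widehat5,\widehat5,5&1\gh{2}35&12\gh{3}5&1\gh{234}&12\gh{34}\\
5,5&1\gh{2}34&12\gh{3}4&1\gh{234}&12\gh{34}
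\end{array}
\]
\caption{Ross--Yong and Robichaux moves for Proposition~\ref{prop:extra}.}
\label{tab:extra}
\end{table}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|llllll}
\text{moves}&\text{col.\ }4&\text{col.\ }5&\text{col.\ }6&\text{col.\ }7&\text{col.\ }8&\text{col.\ }10\\\hline
&4567&4567&4567&45&4&7\\
6,3,2,6,3,2&4567&1457&1457&45&4&7\\
\widehat6,3,2,6,3&\gh{1}2457&1457&1457&45&4&7\\
\widehat5,3,\widehat2,7,6&\gh{1}2457&1457&1457&\gh{12}45&4&5\\
7,6,3&\gh{1}2457&1457&1245&\gh{12}45&4&5\\
7,6,\widehat3,7,6&\gh{1}2345&1\gh{2}345&1245&\gh{12}45&4&5\\
\widehat4,\widehat3,\widehat2&\gh{1}2345&1\gh{2}345&1245&\gh{12}45&\gh{123}4&5\\
5,\widehat4,\widehat3,\widehat2&\gh{1}2345&1\gh{2}345&1245&\gh{12}45&\gh{123}4&\gh{123}4\\
5,\widehat5&\gh{1}2345&1\gh{2}345&12\gh{3}45&\gh{12}34&\gh{123}4&\gh{123}4
\end{array}
\]
\caption{Jumps and scout moves for Proposition~\ref{prop:missing}.}
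\label{tab:missing}
\end{table}

\clearpage

\begin{thebibliography}{99}

\bibitem{AABE} S.~Armon, S.~Assaf, G.~Bowling, and H.~Ehrhard, Kohnert's rule for flagged Schur modules, \emph{J. Algebra} 617 (2023), 352--381.

\bibitem{Assaf} S.~Assaf, A bijective proof of Kohnert's rule for Schubert polynomials, \emph{Comb. Theory} 2 (2022), no.~1, Paper No.~5.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{BSW} V.~Buciumas, T.~Scrimshaw, and K.~Weber, Colored five-vertex models and Lascoux polynomials and atoms, \emph{J. Lond. Math. Soc.} 102 (2020).

\bibitem{Crapo} H.~Crapo, The Tutte polynomial, \emph{Aequationes Math.} 3 (1969), 211--229.

\bibitem{Deodhar} V.~Deodhar, A splitting criterion for the Bruhat orderings on Coxeter groups, \emph{Comm. Algebra} 15 (1987).

\bibitem{KMY} A.~Knutson, E.~Miller, and A.~Yong, Gr\"obner geometry of vertex decompositions and of flagged tableaux, \emph{J. Reine Angew. Math.} 630 (2009), 1--31.

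\bibitem{Kohnert} A.~Kohnert, Weintrauben, Polynome, Tableaux, \emph{Bayreuth. Math. Schr.} 38 (1991), 1--97.

\bibitem{LLM} V.~Lakshmibai, P.~Littelmann, and P.~Magyar, Standard monomial theory for Bott--Samelson varieties, \emph{Compositio Math.} 130 (2002), 293--318.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 295 (1982), 629--633.

\bibitem{LSkeys} A.~Lascoux and M.-P.~Sch\"utzenberger, Keys \& standard bases, in \emph{Invariant Theory and Tableaux}, Springer, 1990, 125--144.

\bibitem{Magyar} P.~Magyar, Schubert polynomials and Bott--Samelson varieties, \emph{Comment. Math. Helv.} 73 (1998), 603--636.

\bibitem{MSS} K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, An orthodontia formula for Grothendieck polynomials, \emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:2011.13855.

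\bibitem{PY} J.~Pan and T.~Yu, A bijection between $K$-Kohnert diagrams and reverse set-valued tableaux, \emph{Electron. J. Combin.} 30 (2023), no.~4; arXiv:2206.08993.

\bibitem{PR} H.~Pittie and A.~Ram, A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle, \emph{Electron. Res. Announc. Amer. Math. Soc.} 5 (1999), 102--107.

\bibitem{Robichaux} C.~Robichaux, A counterexample to the Ross--Yong conjecture for Grothendieck polynomials, \url{https://www.math.ucla.edu/~robichaux/resources/publications/KKohnert.pdf}.

\bibitem{RY} C.~Ross and A.~Yong, Combinatorial rules for three bases of polynomials, \emph{S\'em. Lothar. Combin.} 74 (2015); arXiv:1302.0214.

\bibitem{SY} M.~Shimozono and T.~Yu, Grothendieck-to-Lascoux expansions, \emph{Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{StDizier} A.~St.~Dizier, Counterexamples to Robichaux's conjecture for Grothendieck polynomials, arXiv:2606.02257 (2026).

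\bibitem{TW} E.~Tsukerman and L.~Williams, Bruhat interval polytopes, \emph{Adv. Math.} 285 (2015), 766--810.

\bibitem{Winkel} R.~Winkel, Diagram rules for the generation of Schubert polynomials, \emph{J. Combin. Theory Ser. A} 86 (1999), 14--48.

\end{thebibliography}

\end{document}
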